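# Approximation by test functions in Morrey spaces: exact distances and optimal linear methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida and Samko described the closure of $C_c^\infty$ in the Morrey space $L^{p,\lambda}(\mathbb R^n)$ by three vanishing conditions. We determine the closure, and the exact distance to it, in Morrey spaces with an arbitrary normalising function, on an arbitrary open set, built on a general order continuous function lattice. This includes critical cases in which the vanishing conditions give the wrong answer. For $L^{p,\lambda}$ we also construct explicit linear approximation operators whose asymptotic error is at most $C_p$ times the distance, where $C_p$ is Franchetti's constant. We prove that no linear method has a smaller constant.

## 1. Introduction

Let $1\le p<\infty$ and $0<\lambda<n$. For an open ball $B=B(x,r)$ put $\rho_B(f)=r^{-\lambda/p}\|f\|_{L^p(B)}$. The Morrey space $L^{p,\lambda}$ has the norm $\|f\|=\sup_B\rho_B(f)$. Let $d(f)$ be the distance from $f$ to $C_c^\infty$, and set

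$$
\omega_0(f)=\limsup_{r\to0}\sup_x\rho_{B(x,r)}(f),\qquad
\omega_\infty(f)=\limsup_{r\to\infty}\sup_x\rho_{B(x,r)}(f),
$$

$$
\omega_*(f)=\sup_{r>0}\limsup_{|x|\to\infty}\rho_{B(x,r)}(f).
$$

The main theorem of Almeida and Samko [1, Theorem 5.3 and Corollary 5.4] says that $d(f)=0$ if and only if these three quantities vanish. Their condition $(V^*)$ is equivalent to $\omega_*(f)=0$.

### Previous results

A closely related description is due to Yuan, Sickel and Yang [11]. The theorem was extended to generalized Morrey spaces in [2] and recently revisited in [4, §6]. The strongest results that I know are the following two.

**Yamaguchi [10, Theorem 1.1]** treats $\rho_B(f)=\phi(B)^{-1}|B|^{-1/p}\|f\|_{L^p(B)}$ on $\mathbb R^n$. He assumes that $\phi(x,r)$ is almost decreasing in $r$, that $r^{n/p}\phi(x,r)$ is almost increasing in $r$, and that $\phi(x,r)\approx\phi(y,r)$ for $|x-y|\le r$. He proves

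$$
d(f)\le C\max\{\omega_0(f),\omega_\infty(f),\omega_*(f)\}
$$

with an unspecified constant. Under two further limit conditions, which make the three quantities vanish on test functions, he obtains the reverse estimate and hence the closure.

**Perfekt [7, 8]** proved an exact distance formula and the $M$-ideal property for abstract pairs of "little-$o$" and "big-$O$" spaces. He requires a separable reflexive ambient space and a continuously parametrised family of defining operators. When $1<p<\infty$, his theorems can be applied to $L^{p,\lambda}$. They give the exact distance and the existence of best approximants, and I do not claim this special case as new.

### What is new

1. Theorems 1 and 2 give the closure and the exact distance with no doubling, monotonicity, continuity or limit condition on the normalising function. Test functions need not satisfy any vanishing condition. Weights, arbitrary open sets and nonreflexive base spaces are allowed.
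2. Theorem 3 determines exactly when the Almeida–Samko description holds. In all such cases the distance equals the joint vanishing modulus and is attained. This replaces Yamaguchi's two-sided estimate by an identity, also for $p=1$.
3. Theorem 4 finds the best constant for linear approximation in the classical space $L^{p,\lambda}$, for every $p$ and $\lambda$. It also gives one explicit method that attains all these constants.

## 2. Setting and results

Let $\Omega\subset\mathbb R^n$ be open. Let $\mu$ be a Borel measure on $\Omega$ that is finite on compact sets and positive on nonempty open sets. Let $X$ be a Banach space of complex $\mu$-measurable functions, modulo null sets, with the following properties.

* **(X1)** If $|u|\le|v|$ and $v\in X$, then $u\in X$ and $\|u\|_X\le\|v\|_X$. Also $\chi_K\in X$ for every compact $K\subset\Omega$.
* **(X2)** If $|u_k|\le v\in X$ and $u_k\to0$ a.e., then $\|u_k\|_X\to0$.

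The basic example is $L^p(\mu)$ with $1\le p<\infty$. Others are Orlicz spaces with the $\Delta_2$ condition and variable Lebesgue spaces with bounded exponent.

Let $a$ be **any** function from the open balls of $\mathbb R^n$ to $[0,\infty)$. Define

$$
\rho_B(u)=a(B)\|u\chi_{B\cap\Omega}\|_X,\qquad \|u\|=\sup_B\rho_B(u),\qquad M=\{u:\|u\|<\infty\}.
$$

Here $\|u\|_X=\infty$ for $u\notin X$, and $0\cdot\infty=0$. We assume only that the balls with $a(B)>0$ cover $\Omega$, so that $\|\cdot\|$ is a norm, and that $C_c^\infty(\Omega)\subset M$.

Write $\mathring M$ for the closure of $C_c^\infty(\Omega)$ in $M$, and $d(f)=\operatorname{dist}(f,\mathring M)$. For $x\in\Omega$ put

$$
N_x(u)=\inf_{\delta>0}\ \sup_{B\subset B(x,\delta)}\rho_B(u),\qquad
N_\infty(u)=\inf_{K\subset\Omega\text{ compact}}\|u\chi_{\Omega\setminus K}\|.
$$

**Theorem 1 (the closure).** *A function $f\in M$ belongs to $\mathring M$ if and only if $N_\infty(f)=0$ and $f$ has a representative $\tilde f$ such that*

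$$
N_x\big(f-\tilde f(x)\big)=0\qquad\text{for every }x\in\Omega .
$$

Thus every point must be a Lebesgue point in the Morrey normalisation.

For $f\in M$, $t>0$ and $x\in\Omega$, define

$$
D_t(x)=\{c\in\mathbb C:N_x(f-c)<t\},\qquad e_t(x)=\operatorname{dist}\big(f(x),D_t(x)\big).
$$

**Theorem 2 (the distance).** *For every $f\in M$, $d(f)$ is the infimum of the numbers $t>0$ such that*

* **(A)** *$D_t(x)\neq\emptyset$ for every $x\in\Omega$, and*
* **(B)** *$\big\|e_t\chi_K+|f|\chi_{\Omega\setminus K}\big\|<t$ for some compact $K\subset\Omega$.*

*In particular, if the critical set $Z=\{x\in\Omega:N_x(1)>0\}$ is $\mu$-null, then*

$$
d(f)=\max\Big\{N_\infty(f),\ \sup_{x\in\Omega}\,\inf_{c\in\mathbb C}N_x(f-c)\Big\}.\tag{1}
$$

Identify $B(x,r)$ with $(x,r)\in\mathbb R^n\times(0,\infty)$. The joint vanishing modulus is

$$
\omega(f)=\inf_{\mathcal K}\ \sup_{B\notin\mathcal K}\rho_B(f),
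$$

where $\mathcal K$ runs over the compact subsets of $\mathbb R^n\times(0,\infty)$. It is a monotone seminorm on $M$.

**Theorem 3 (the vanishing description).** *Let $\Omega=\mathbb R^n$. The following are equivalent.*

1. *$\omega(g)=0$ for all $g\in C_c^\infty$.*
2. *$\mathring M=\{f\in M:\omega(f)=0\}$.*
3. *$d(f)=\omega(f)$ for all $f\in M$.*

*If they hold, every $f\in M$ has a nearest point in $\mathring M$.*

In $L^{p,\lambda}$ this gives

$$
d(f)=\omega(f)=\max\{\omega_0(f),\omega_\infty(f),\omega_*(f)\}.\tag{2}
$$

To check the second equality, note first that "$\ge$" is clear. Conversely, a sequence $(x_k,r_k)$ leaving every compact set has a subsequence along which $r_k\to0$, or $r_k\to\infty$, or $r_k\to r\in(0,\infty)$ and $|x_k|\to\infty$. In the last case use $\rho_{B(x_k,r_k)}\le(s/r_k)^{\lambda/p}\rho_{B(x_k,s)}$ for $s>r$ and large $k$, and let $s\downarrow r$. The three moduli vanish on test functions, so Theorem 3 gives the first equality. The case $d(f)=0$ of (2) is the theorem of [1].

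For the last result, let $C_p$ be the norm of $u\mapsto u-\int_0^1u$ on $L^p(0,1)$. Then $C_1=2$, and Franchetti [5] proved that for $1<p<\infty$

$$
C_p=\max_{0<s<1}\big(s^{p-1}+(1-s)^{p-1}\big)^{1/p}\big(s^{1/(p-1)}+(1-s)^{1/(p-1)}\big)^{1-1/p}.
$$

The constant is the same for real and complex scalars, and on any cube with normalised Lebesgue measure; see [9, §1]. We have $C_2=1$, and $C_p>1$ for $p\ne2$.

Let $E_kf$ be obtained by averaging $f$ over each dyadic cube of side $2^{-k}$. Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and write $\varphi_\varepsilon=\varepsilon^{-n}\varphi(\cdot/\varepsilon)$. Define

$$
P_mf=\chi_{[-m,m)^n}\,\frac1m\sum_{k=m+1}^{2m}E_kf,\qquad T_mf=\varphi_{\varepsilon_m}*P_mf,\qquad \varepsilon_m=2^{-6mn}.
$$

The $T_m$ are positive finite-rank operators with values in $C_c^\infty$. They do not depend on $p$ or $\lambda$.

**Theorem 4 (optimal linear approximation).** *Let $1\le p<\infty$ and $0<\lambda<n$.*

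**(a)** *For every $f\in L^{p,\lambda}$,*

$$
\limsup_{m\to\infty}\|f-T_mf\|\le C_p\,d(f).
$$

**(b)** *Let $S_m$ be bounded linear operators on $L^{p,\lambda}$ whose values are continuous functions. If $\limsup_m\|f-S_mf\|\le C\,d(f)$ for every $f\in L^{p,\lambda}$, then $C\ge C_p$.*

Consequently, a linear method with $\|f-S_mf\|\to d(f)$ for all $f$ exists if and only if $p=2$.

**Sources of ideas.** Taking convex combinations of approximants whose errors are nearly disjoint is a device familiar from Axler, Berg, Jewell and Shields [3] and from $M$-ideal theory. Partitions of unity are used as in Michael's selection theorem [6]. Shargorodsky and Sharia [9] identified $C_p$ as the optimal constant in the bounded compact approximation property of $L^p(0,1)$, which suggested its role here. The proof of Theorem 4(b) uses the lacunary balls of [1, Theorem 4.1] and a gliding hump argument of Phillips type.

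## 3. Proofs of Theorems 1 and 2

### Preliminaries

Let $K\subset\Omega$ be compact. Then $\chi_K\in M$, since it is dominated by a test function. Covering $K$ by finitely many balls with $a(B)>0$ gives

$$
\|u\chi_K\|_X\le c_K\|u\|\qquad(u\in M).\tag{3}
$$

**Lemma 5.** *For compact $L\subset\Omega$ and $\delta>0$, the supremum $A(L,\delta)$ of $a(B)$ over the balls of radius at least $\delta$ that meet $L$ is finite.*

*Proof.* Decreasing $\delta$, we may assume that $L'=\{x:\operatorname{dist}(x,L)\le2\delta\}$ lies in $\Omega$. Let $y_1,\dots,y_N\in L'$ be a $\delta/2$-net for $L'$.

Let $B$ be a ball as in the statement. Contracting $B$ towards a point of $B\cap L$ gives a ball of radius $\delta$ contained in $B\cap L'$. This ball contains some $B(y_i,\delta/2)$. Hence

$$
a(B)\min_i\|\chi_{B(y_i,\delta/2)\cap\Omega}\|_X\le\|\chi_{L'}\|<\infty .
$$

The minimum is positive because $\mu$ is positive on nonempty open sets. ∎

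Each $N_x$ is a finite monotone seminorm on $M+\mathbb C1$. It depends only on values near $x$, and $N_x(u)\le\|u\|$. If $g\in C_c^\infty(\Omega)$, continuity gives $N_x(g-g(x))\le\varepsilon N_x(1)$ for every $\varepsilon>0$. Therefore

$$
N_x(f-g)=N_x(f-g(x)).\tag{4}
$$

The function $c\mapsto N_x(f-c)$ is convex and continuous, so $D_t(x)$ is convex and open. By the definition of $N_x$, the set

$$
U_c=\{x\in\Omega:c\in D_t(x)\}
$$

is open for every $c\in\mathbb C$.

Fix a finite-valued Borel representative of $f$ and a dense sequence $(\zeta_i)$ in $\mathbb C$. Then

$$
e_t(x)=\inf\{|f(x)-\zeta_i|:\ i\text{ such that }x\in U_{\zeta_i}\}.\tag{5}
$$

In particular $e_t$ is measurable.

### Proof of Theorem 2

Suppose that $g\in C_c^\infty(\Omega)$ and $\|f-g\|<t$. By (4), $g(x)\in D_t(x)$ for all $x$. So (A) holds and $e_t\le|f-g|$. Condition (B) follows with $K=\operatorname{supp}g$.

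Conversely, assume (A) and (B). We must show that $d(f)\le t$. Put

$$
w=e_t\chi_K+|f|\chi_{\Omega\setminus K},\qquad\text{so that }\|w\|<t.
$$

For $x\notin K$ we have $N_x(f)=N_x(w)<t$, that is, $0\in D_t(x)$. Hence $e_t\le w$ everywhere.

Choose an open set $O\supset K$ whose closure $L$ is a compact subset of $\Omega$. Consider the convex set

$$
G=\{g\in C_c^\infty(O):\ g(x)\in D_t(x)\text{ for all }x\in\Omega\}.
$$

**Step 1: $G$ is nonempty.** By (A), finitely many sets $U_{c_i}\cap O$ cover $K$. Choose $0\le\psi_i\in C_c^\infty(U_{c_i}\cap O)$ with $\sum\psi_i\le1$ everywhere and $\sum\psi_i=1$ on $K$. Put $g_0=\sum c_i\psi_i$. Each $D_t(x)$ is convex, and it contains $0$ when $x\notin K$. Hence $g_0\in G$.

**Step 2: averaging over separated scales.** Let $0\le v\in M$, with $v=|f|$ outside $L$. For $g\in G$ put

$$
\Delta_v(g)=\big\|(|f-g|-v)_+\big\|_X .
$$

The function inside the norm vanishes outside $L$, so $\Delta_v(g)$ is finite by (3). It is convex in $g$.

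*Claim. Suppose that $g_k\in G$, $R=\sup_k\|f-g_k\|<\infty$ and $\Delta_v(g_k)\to0$. Then for every $\varepsilon>0$ there is $g\in G$ with*

$$
\|f-g\|\le\max\{t,\|v\|\}+2\varepsilon,\qquad\Delta_v(g)\le\varepsilon .
$$

For $g\in G$ and $x\in L$, (4) gives $N_x(f-g)<t$. By compactness of $L$, there is $\delta(g)>0$ such that $\rho_B(f-g)<t$ for every ball that meets $L$ and has radius less than $\delta(g)$.

Put $\delta_0=1$. Given $\delta_{j-1}$, choose $k_j$ such that

$$
\big(1+A(L,\delta_{j-1})\big)\Delta_v(g_{k_j})\le\varepsilon,
$$

and put $\delta_j=\min\{\delta_{j-1},\delta(g_{k_j})\}$. Let $B$ be a ball of radius $r$.

* If $B$ misses $L$, then $\rho_B(f-g_{k_j})=\rho_B(v)\le\|v\|$.
* If $B$ meets $L$ and $r<\delta_j$, then $\rho_B(f-g_{k_j})<t$.
* If $B$ meets $L$ and $r\ge\delta_{j-1}$, then $\rho_B(f-g_{k_j})\le\rho_B(v)+a(B)\Delta_v(g_{k_j})\le\|v\|+\varepsilon$.

The remaining case, $\delta_j\le r<\delta_{j-1}$, occurs for at most one $j$, and there we use the bound $R$. Thus $g=\frac1m\sum_{j=1}^mg_{k_j}$ proves the claim once $R/m\le\varepsilon$.

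We now apply the claim twice. The first application supplies the uniform Morrey bound needed for the second.

**Step 3: a bounded family with $\Delta_w\to0$.** Fix $0<\eta<1$. By (5) and $e_t\le w$, the Borel sets

$$
W_i=\{x\in O\cap U_{\zeta_i}:\ |f(x)-\zeta_i|<w(x)+\eta\}
$$

cover $O$. Make them disjoint, and use inner regularity of $\mu$ together with (X2). This gives finitely many disjoint compact sets $F_i\subset W_i$ whose union $F$ satisfies

$$
\|(f-g_0)\chi_{O\setminus F}\|_X<\eta .
$$

Let $h=\zeta_i$ on $F_i$ and $h=g_0$ outside $F$. Put $v=|f-h|$. Then $v=|f|=w$ outside $O$, and

$$
v\le w+\eta\chi_L+|f-g_0|\chi_{O\setminus F}.
$$

Consequently

$$
\|v\|\le R_0:=t+\|\chi_L\|+\|f-g_0\|,\qquad \|(v-w)_+\|_X\le\eta\,(\|\chi_L\|_X+1).
$$

The number $R_0$ does not depend on $\eta$.

Choose $\psi_{i,k}\in C_c^\infty(O\cap U_{\zeta_i})$ with values in $[0,1]$, with disjoint supports for each fixed $k$, and with $\psi_{i,k}\to\chi_{F_i}$ pointwise as $k\to\infty$. The functions

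$$
g_k=g_0+\sum_i\psi_{i,k}\,(\zeta_i-g_0)\qquad(k\ge1)
$$

belong to $G$, by convexity of the sets $D_t(x)$. They are uniformly bounded and supported in $L$, so $\sup_k\|f-g_k\|<\infty$. They converge pointwise to $h$, so $\Delta_v(g_k)\le\|g_k-h\|_X\to0$ by (X2).

The claim, with $\varepsilon=\eta$, gives $g^\eta\in G$ such that

$$
\|f-g^\eta\|\le R_0+2,\qquad
\Delta_w(g^\eta)\le\Delta_v(g^\eta)+\|(v-w)_+\|_X\le\eta\,(\|\chi_L\|_X+2).
$$

**Step 4: conclusion.** Apply the claim with $v=w$ to the sequence $(g^{1/k})_{k\ge2}$. Since $\|w\|<t$, it gives test functions $g$ with $\|f-g\|\le t+2\varepsilon$ for every $\varepsilon>0$. Hence $d(f)\le t$.

Finally, suppose that $\mu(Z)=0$. For $x\notin Z$, the number $N_x(f-c)$ does not depend on $c$, so $D_t(x)$ is either empty or $\mathbb C$. Thus (A) implies $e_t=0$ a.e., and then (B) says that $N_\infty(f)<t$. This proves (1). ∎

### Proof of Theorem 1

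If the conditions hold, then $\tilde f(x)\in D_t(x)$ for all $x$ and all $t>0$, and $e_t=0$ a.e. So every $t>0$ satisfies (A) and (B), and $d(f)=0$.

Conversely, let $f\in\mathring M$. Choose test functions $g_k$ with $\sum_k\|f-g_k\|<\infty$. Then $N_\infty(f)\le\|f-g_k\|\to0$.

By (3), the series $\sum_k|f-g_k|\chi_K$ converges in $X$ for every compact $K$. Its sum dominates its partial sums, so $g_k\to f$ a.e. Put $\tilde f(x)=\lim g_k(x)$ where the limit exists, and $\tilde f(x)=0$ elsewhere.

By (4), $N_x(f-g_k(x))\le\|f-g_k\|\to0$ for every $x$. If $N_x(1)=0$, this gives $N_x(f-c)=0$ for every $c$. If $N_x(1)>0$, then

$$
N_x(1)\,|g_k(x)-g_l(x)|=N_x(g_k-g_l)\le\|g_k-g_l\|.
$$

So $g_k(x)$ converges to $\tilde f(x)$, and again $N_x(f-\tilde f(x))=0$. ∎

## 4. Proof of Theorem 3

The implications $3\Rightarrow2\Rightarrow1$ are immediate. Assume statement 1. For every test function $g$ we have $\omega(f)=\omega(f-g)\le\|f-g\|$. Hence $\omega(f)\le d(f)$.

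The balls in a compact family $\mathcal K$ have radii bounded below and a bounded union. Therefore $N_x\le\omega$ and $N_\infty\le\omega$ on $M$. Applying the first inequality to a test function equal to $1$ near $x$ shows that $Z=\emptyset$. Now (1) gives $d(f)\le\omega(f)$, which proves statement 3.

For attainment, let $s>0$ satisfy $s\ge\omega(f)$. We construct $g\in\mathring M$ with $\|f-g\|\le s$.

Put $\mathcal K_0=\emptyset$. Choose increasing compact families $\mathcal K_j$, $j\ge1$, which exhaust all balls and satisfy

$$
\rho_B(f)\le(1+2^{-j-1})s\qquad(B\notin\mathcal K_j).
$$

By Lemma 5, $a$ is bounded on $\mathcal K_j$. By (3) and (X2), we can therefore choose $R_j\uparrow\infty$ so that $H_j=\{x:|x|\le R_j,\ |f(x)|\le R_j\}$ satisfies

$$
\rho_B(f\chi_{H_j^c})\le s/2\qquad(B\in\mathcal K_j).
$$

Each $f\chi_{H_j}$ is dominated by a test function, so it lies in $\mathring M$ by statement 2. The function

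$$
g=\sum_{j\ge1}2^{-j}f\chi_{H_j}
$$

is the norm limit of its partial sums, so $g\in\mathring M$. Moreover $f-g=hf$, where $h=\sum_j2^{-j}\chi_{H_j^c}$.

Every ball $B$ lies in $\mathcal K_{m+1}\setminus\mathcal K_m$ for some $m\ge0$. Separating the terms $j\le m$ from the terms $j>m$ gives

$$
\rho_B(f-g)\le(1-2^{-m})(1+2^{-m-1})s+2^{-m}\frac s2\le s .
$$

If $d(f)>0$, take $s=d(f)$. If $d(f)=0$, then $f$ is its own nearest point. ∎

**Remark.** Formula (2) and attainment also hold in $L^{p,\lambda}$ for $0<p<1$. The lower bound follows from the $p$-triangle inequality. For the upper bound, let $s>0$ with $s\ge\omega(f)$. Apply the construction above to $|f|^p\in L^{1,\lambda}$ and the number $s^p$, and put $g=(1-h^{1/p})f$. Then $\|f-g\|\le s$, and $|g|\le p^{-1}2^{-m}|f|$ outside $H_m$. So $g$ is a limit of bounded functions with bounded support. These are limits of test functions, because $L^{pn/(n-\lambda)}\hookrightarrow L^{p,\lambda}$.

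## 5. Proof of Theorem 4

Put $\alpha=(n-\lambda)/p$ and $q=n/\alpha\in(p,\infty)$. In this section $c$ denotes constants depending only on $n,p,\lambda$. Hölder's inequality gives

$$
\|u\|\le c\|u\|_{L^q},\qquad \|E_kf\|_{L^\infty}\le c\,2^{k\alpha}\|f\|.\tag{6}
$$

### Part (a)

Fix $m$ and put $f_k=f-\chi_{[-m,m)^n}E_kf$ for $m<k\le2m$. Then $f-P_mf$ is the average of the $f_k$.

On a dyadic cube $Q$ of side $2^{-k}$, the function $f_k$ is either $f$ or $f$ minus its mean on $Q$. Since $C_p\ge1$,

$$
\|f_k\|_{L^p(Q)}\le C_p\|f\|_{L^p(Q)}.
$$

Let $B=B(x,r)$ and $s_k=2^kr$. The cubes of side $2^{-k}$ that meet $B$ lie in $B(x,r+\sqrt n\,2^{-k})$. Summing $p$-th powers over them gives

$$
\rho_B(f_k)\le C_p\,(1+\sqrt n/s_k)^{\lambda/p}\|f\|\le(C_p+c/s_k)\|f\|\qquad\text{if }s_k\ge1 .
$$

The second estimate in (6) gives

$$
\rho_B(f_k)\le(1+c\,s_k^\alpha)\|f\|\le(C_p+c\,s_k^\alpha)\|f\|\qquad\text{if }s_k<1 .
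$$

The error terms form two geometric series whose sums are bounded independently of $r$. Averaging over $k$ yields

$$
\|I-P_m\|\le C_p+c/m.\tag{7}
$$

Next, $P_mf$ is constant on dyadic cubes of side $2^{-2m}$, vanishes outside $[-m,m)^n$, and is bounded by $c\,2^{2m\alpha}\|f\|$. Mollification changes it only within distance $\varepsilon_m$ of the boundaries of those cubes that lie in $[-m,m)^n$. That set has measure at most $c\,m^n2^{2m}\varepsilon_m$. By the first estimate in (6),

$$
\|T_m-P_m\|\le c\,2^{2m\alpha}\big(m^n2^{2m}\varepsilon_m\big)^{\alpha/n}\le c\,2^{-m\alpha}.\tag{8}
$$

Let $g$ be a finite linear combination of indicators of dyadic cubes. Then $P_mg=g$ for large $m$. By (7) and (8),

$$
\limsup_m\|f-T_mf\|=\limsup_m\|(I-P_m)(f-g)\|\le C_p\|f-g\|.
$$

Such functions $g$ approximate every test function in $L^q$, and hence in $L^{p,\lambda}$. Taking the infimum over $g$ proves (a).

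### Part (b)

Let $Q_0=[0,1)^n$, and let $v$ be a bounded $\mathbb Z^n$-periodic function with $\|v\|_{L^p(Q_0)}=1$. Put

$$
b=\int_{Q_0}v,\qquad\gamma=\|v-b\|_{L^p(Q_0)},\qquad\kappa=|B(0,1)|^{1/p}.
$$

Then $|b|\le1$, and the supremum of $\gamma$ over all such $v$ is $C_p$. It therefore suffices to find one function $f\in L^{p,\lambda}$ with

$$
d(f)\le\kappa,\qquad\limsup_m\|f-S_mf\|\ge\kappa\gamma.\tag{9}
$$

**Step 1: oscillating blocks.** For $j\ge1$, let $B_j$ be the unit ball centred at $(4^j,0,\dots,0)$, and let $\chi_j$ be its indicator. Since $d(\chi_j)=0$, the hypothesis gives $m_1<m_2<\cdots$ with

$$
\|\chi_j-S_{m_j}\chi_j\|<1/j.
$$

Fix $j$ and put $z_\nu(x)=(v(\nu x)-b)\chi_j(x)$. By periodic averaging, as $\nu\to\infty$,

$$
z_\nu\to0\text{ weakly in }L^q,\qquad\|z_\nu\|_{L^p(B_j)}\to\kappa\gamma .
$$

By the closed graph theorem, $u\mapsto(S_{m_j}u)|_{\overline{B_j}}$ is bounded from $L^{p,\lambda}$ to $C(\overline{B_j})$. By (6) it is also bounded on $L^q$. Thus $S_{m_j}z_\nu\to0$ pointwise and boundedly on $B_j$, and hence in $L^p(B_j)$.

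For $u=v(\nu\,\cdot)\chi_j=z_\nu+b\chi_j$ we have

$$
u-S_{m_j}u=z_\nu-S_{m_j}z_\nu+b\,(\chi_j-S_{m_j}\chi_j).
$$

Testing the Morrey norm on $B_j$, we can therefore choose $\nu_j\ge j$ such that $u_j=v(\nu_j\,\cdot)\chi_j$ satisfies

$$
\|u_j-S_{m_j}u_j\|\ge\kappa\gamma-2/j.\tag{10}
$$

**Step 2: the function $U=\sum_j|u_j|$ lies in $L^{p,\lambda}$, and $\omega(U)\le\kappa$.** Since $U$ is bounded, $\rho_{B(x,r)}(U)\le c\|v\|_\infty r^\alpha$.

If a ball of radius $r\ge1$ meets $B_i$ and $B_j$ with $i<j$, then $4^j-4^i\le2r+2$, so $4^j\le6r$. Such a ball therefore meets at most $1+\log_4(6r)$ of the $B_j$. This gives

$$
\rho_{B(x,r)}(U)^p\le c\|v\|_\infty^p\,r^{-\lambda}(1+\log r)\qquad(r\ge1).
$$

Hence $U\in L^{p,\lambda}$ and $\omega_0(U)=\omega_\infty(U)=0$.

Now fix $r$. For large $|x|$, the ball $B(x,r)$ meets at most one $B_j$, and this index tends to infinity with $|x|$. The intersection lies in a ball of radius $\min\{r,1\}$. Covering that ball by period cubes of side $1/\nu_j$ gives

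$$
\rho_{B(x,r)}(U)^p\le\kappa^p\,r^{-\lambda}\big(\min\{r,1\}+\sqrt n/\nu_j\big)^n.
$$

Since $r^{-\lambda}\min\{r,1\}^n\le1$, we get $\omega_*(U)\le\kappa$.

It follows that the pointwise sum $J\xi=\sum_j\xi_ju_j$ defines a bounded operator $J:\ell^\infty\to L^{p,\lambda}$. By (2),

$$
d(J\xi)\le\kappa\|\xi\|_\infty.\tag{11}
$$

**Step 3: a gliding hump.** Let $\mathbf 1_j$ be the $j$-th unit vector of $\ell^\infty$. Compose $(I-S_{m_j})J$ with a norming functional for $u_j-S_{m_j}u_j$. By (10), this gives $\psi_j\in(\ell^\infty)^*$ such that

$$
|\psi_j(\xi)|\le\|(I-S_{m_j})J\xi\|\quad(\xi\in\ell^\infty),\qquad\psi_j(\mathbf 1_j)\ge\kappa\gamma-2/j .
$$

For $\psi\in(\ell^\infty)^*$ and $\Lambda\subset\mathbb N$, let $|\psi|(\Lambda)$ be the norm of $\psi$ on sequences supported in $\Lambda$. For disjoint sets $\Lambda$, these numbers have sum at most $\|\psi\|$. So every infinite set has infinite subsets on which $|\psi|$ is arbitrarily small.

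Put $\Lambda_0=\mathbb N$. Inductively let $j_i=\min\Lambda_{i-1}$, and choose an infinite set $\Lambda_i\subset\Lambda_{i-1}\setminus\{j_i\}$ with $|\psi_{j_i}|(\Lambda_i)<1/i$. Next choose unimodular numbers $\xi_{j_i}$ successively, aligning arguments so that

$$
\Big|\psi_{j_i}\Big(\sum_{l\le i}\xi_{j_l}\mathbf 1_{j_l}\Big)\Big|\ge\psi_{j_i}(\mathbf 1_{j_i}).
$$

Set all other coordinates of $\xi$ equal to zero. The coordinates $j_l$ with $l>i$ lie in $\Lambda_i$. Hence $f=J\xi$ satisfies

$$
\|f-S_{m_{j_i}}f\|\ge|\psi_{j_i}(\xi)|\ge\kappa\gamma-\frac2{j_i}-\frac1i\qquad\text{for all }i.
$$

Together with (11), this proves (9). ∎

## 6. Examples beyond the vanishing conditions

**The endpoints.** Let $X=L^p(\mathbb R^n)$. For $a\equiv1$ we have $M=L^p$, and Theorem 1 gives $\mathring M=L^p$. For $a(B)=|B|^{-1/p}$ we have $M=L^\infty$, and Theorem 1 gives the continuous functions vanishing at infinity. The vanishing description fails in both cases.

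Theorems 1 and 2 also cover mixtures of these behaviours. Take $a(B(x,r))=r^{-\lambda(x)/p}$ for $r<1$ and $a(B(x,r))=r^{-\lambda_*/p}$ for $r\ge1$, where $\lambda:\mathbb R^n\to[0,n]$ is continuous and $\lambda_*\in[0,n]$. Then $Z=\{x:\lambda(x)=n\}$. The description of the closure in [10] excludes $Z\ne\emptyset$.

**A critical weight: the vanishing conditions are not necessary.** Let $0<\lambda<n$, $d\mu=|x|^{\lambda-n}dx$, $X=L^p(\mu)$ and $a(B(x,r))=r^{-\lambda/p}$. We have $\mu(B(x,r))\le\mu(B(0,r))=cr^\lambda$. So bounded functions lie in $M$, the critical set is $Z=\{0\}$, and (1) applies. By Theorem 1, the indicator of the unit ball belongs to $\mathring M$, although its modulus $\omega_0$ is positive. The indicator of the half-ball $\{|x|<1,\ x_1>0\}$ does not belong to $\mathring M$.

**The vanishing conditions are not sufficient.** Let $X=L^p(\mathbb R)$ and $0<\lambda<1$. Let $F\subset\mathbb R$ be compact, nowhere dense and of positive measure. For an interval $B$ of radius $r$, put

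$$
a(B)=\begin{cases}|B|^{-1/p},&B\cap F=\emptyset,\\ r^{-\lambda/p},&B\cap F\neq\emptyset.\end{cases}
$$

Test functions belong to $M$. For $f=\chi_F$, the numbers $\rho_B(f)$ are the same as in $L^{p,\lambda}$, so $\omega(f)=0$.

Every neighbourhood of every point contains intervals that miss $F$. Hence $N_x(1)=1$ and $N_x(f-c)=|c|$ for all $x$. Thus $D_t(x)=\{c:|c|<t\}$ and $e_t=(1-t)_+\chi_F$. Theorem 2 gives

$$
d(f)=\inf\{t>0:(1-t)_+\|f\|<t\}=\frac{\|f\|}{1+\|f\|}>0 .
$$

The right side of (1) is zero here. So the term $e_t$ in Theorem 2 cannot be omitted.
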